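\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hE}{\widehat{E}}

\title{The K-theory of vector bundles on a compact K\"ahler manifold\\ need not inject into that of coherent sheaves}
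\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2002, C.~Voisin proved that the map from the Grothendieck group of holomorphic vector bundles on a compact K\"ahler manifold to that of coherent sheaves need not be surjective.
We prove that it need not be injective either.
In every dimension $n\geqslant3$ there are complex tori, and also simply connected K\"ahler manifolds, for which the kernel has uncountable rank, and injectivity fails for all the higher K-groups as well.
The bound on $n$ is optimal.
The proof rests on a complete description of the vector bundles on a torus that is a \emph{sufficiently twisted} family of elliptic curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A compact complex manifold $X$ has two Grothendieck groups, one built from holomorphic vector bundles and one from coherent analytic sheaves.
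They are related by a map
\[
  \gamma_0\colon K_0(\Vect(X))\longrightarrow K_0(\Coh(X)).
\]
If every coherent sheaf is a quotient of a vector bundle, then $\gamma_0$ is an isomorphism.
This holds for projective manifolds and, by a theorem of Schuster \cite{Sch82}, for all compact complex surfaces.
Whether it holds in general was asked by Illusie, and answered by Voisin \cite[Appendix]{Voi02}: on a very general torus of dimension at least three, all vector bundles have trivial rational Chern classes, so the class of a point is not in the image of $\gamma_0$.

This leaves the other half of the comparison.
Can every relation between vector bundles that is obtained by using coherent sheaves be obtained by using vector bundles alone?
Voisin's very general tori do not decide this, because $\gamma_0$ is injective for them (Remark~\ref{rem:voisin}).
Nor can one decide it with Chern classes, since these extend to coherent sheaves \cite{AH62,Gre80,TT86}, and so the Chern character vanishes on the kernel.
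To our knowledge, the question has remained open.

\bigskip

Our examples are tori $Y$ that contain an elliptic curve $E$.
On the curve itself, any line bundle $\lambda$ of degree zero satisfies
\[
  [\lambda^2]-2[\lambda]+[\OO_E]=0,
\]
and this is proved by passing through line bundles of \emph{non-zero} degree.
If $Y\to Y/E$ is twisted enough, then the three sheaves in this relation have locally free resolutions on $Y$, but line bundles of non-zero degree on $E$ do not.
In fact the category of vector bundles on $Y$ splits as a direct sum indexed by the $\lambda$, so the relation cannot hold between the resolutions.

The method by which we obtain the splitting is a standard one.
It combines Atiyah's description of bundles on an elliptic curve \cite{Ati57}, the transform of Mukai \cite{Muk81}, and the spectral divisors of Friedman, Morgan, and Witten \cite{FMW99}.
The closest earlier structure theorems concern \emph{non}-K\"ahler elliptic bundles.
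Verbitsky \cite{Ver05} showed that, on a positive principal elliptic bundle of dimension at least three, stable bundles come from the base up to a twist by a line bundle, and Br\^inz\u anescu, Halanay, and Trautmann \cite{BHT13} developed the spectral construction on non-K\"ahler elliptic principal bundles.
In our setting the spectral divisor is controlled by Hodge theory instead.

\subsection{Purpose and overview}

Write $\gamma_i\colon K_i(\Vect(X))\to K_i(\Coh(X))$ for the comparison map in degree $i$.
This paper proves the following results.
\begin{enumerate}
  \item For each $n\geqslant3$, there is a complex torus of dimension $n$, and a simply connected compact K\"ahler manifold of dimension $n$, such that, for every $i\geqslant0$, the kernel of $\gamma_i$ contains a direct sum of continuum many copies of $K_i(\CC)$ (Corollary~\ref{cor:main}).
  For $n\leqslant2$, every $\gamma_i$ is an isomorphism.
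  \item The K-theory of vector bundles on these tori is computed in all degrees, in terms of that of $Y/E$ (Corollary~\ref{cor:computation}).
  \item Pullback along a blow-up with smooth centre can fail to be injective on $K_0(\Vect)$.
  Consequently this group has no pushforward along projective maps with the usual properties (Corollary~\ref{cor:blowup}).
\end{enumerate}
All of our examples are non-algebraic, and we make no claim about the corresponding question for separated schemes.

In Section~\ref{sec:prelim} we recall what we need about K-theory and Chern classes, and we construct the tori.
Section~\ref{sec:bundles} classifies their vector bundles.
In Section~\ref{sec:relations} we write down elements of the kernel, transport them to Kummer manifolds, and show that they vanish on a blow-up.

\section{Preliminaries}\label{sec:prelim}

All manifolds are complex, and compact manifolds are assumed to be connected.

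\subsection{Conventions and notation}

We identify vector bundles with locally free sheaves of finite rank.
A \define{Hodge class} of degree $2k$ on a compact K\"ahler manifold is a rational cohomology class of type $(k,k)$.
We use Grauert's theorems on direct images and base change, and generic flatness, as found in \cite{BS76}.

For an elliptic curve $E$, we write $\hE=\operatorname{Pic}^0(E)$ multiplicatively.
The semistable bundles of degree zero on $E$ form an abelian category, with kernels and cokernels computed in $\Coh(E)$, whose simple objects are the elements of $\hE$ \cite{Ati57}.

\subsection{Two K-theories}

\begin{definition}
A compact manifold $X$ has the \define{resolution property} if every coherent sheaf on $X$ is a quotient of a vector bundle.
\end{definition}

In this case every coherent sheaf has a finite locally free resolution, so all the $\gamma_i$ are isomorphisms by Quillen's resolution theorem \cite[\S4]{Qui73}.
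Projective manifolds have the resolution property, and so do compact surfaces \cite{Sch82}.

\medskip

Let $\mathcal A$ be a $\CC$-linear exact category.
An object $V$ defines an exact functor $-\otimes_\CC V$ from finite-dimensional vector spaces to $\mathcal A$.
By the additivity theorem \cite[\S3]{Qui73}, these functors give a pairing
\[
  K_0(\mathcal A)\otimes K_i(\CC)\longrightarrow K_i(\mathcal A),\qquad x\otimes a\longmapsto x\cdot a,
\]
which is natural for $\CC$-linear exact functors.

If $B$ is a compact manifold, then the Dolbeault complex is an exact functor from $\Vect(B)$ to complexes of vector spaces with finite-dimensional cohomology.
Such complexes have the K-theory of $\CC$ \cite[\S1]{TT90}, so we get maps $\chi\colon K_i(\Vect(B))\to K_i(\CC)$.
In degree zero this is the Euler characteristic, and
\begin{equation}\label{eq:chi}
  \chi(x\cdot a)=\chi(x)\,a .
\end{equation}

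\begin{remark}
No $K_i(\CC)$ with $i\geqslant0$ is zero.
For $i\geqslant1$, the map $\mathrm{dlog}\colon K_i(\CC)\to\Omega^i_{\CC/\QQ}$ is non-zero on a symbol whose entries are algebraically independent.
\end{remark}

\subsection{Chern classes of coherent sheaves}

Some of the sheaves that we meet are not known in advance to be locally free, so we need two facts about the rational Chern character of a coherent sheaf, as defined in \cite{AH62}.

The first is that $\ch_k(F)$ is a Hodge class whenever $F$ is a coherent sheaf on a compact K\"ahler manifold $X$.
Indeed, Green's construction with simplicial connections lifts this class to $\HH^{2k}(X,\Omega_X^{\geqslant k})$ (see \cite{Gre80,TT86}, and \cite{Hos20} for a recent treatment), and a real class in the $k$-th step of the Hodge filtration has type $(k,k)$.

The second is the Riemann--Roch theorem for holomorphic maps of compact manifolds \cite{OTT85,Lev87}.
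For a map $\pi\colon Y\to B$ between tori, the Todd classes are trivial, and the theorem says that
\begin{equation}\label{eq:grr}
  \sum_j(-1)^j\ch(R^j\pi_*F)=\pi_*\ch(F)
\end{equation}
for every coherent sheaf $F$ on $Y$.

\subsection{Twisted tori}

From now on, $Y=W/\Lambda$ is a complex torus of dimension $n\geqslant3$, and $E=W_E/\Lambda_E$ is a subtorus of dimension one.
We write $\pi\colon Y\to B=Y/E$ for the projection, $E_b$ for its fibre over $b$, and $F_b$ for the restriction of a sheaf $F$ to $E_b$.

Each $\lambda\in\hE$ is given by a unitary character of $\Lambda_E$.
Since $\Lambda_E$ is a direct summand of $\Lambda$, this character extends to $\Lambda$.
We fix an extension for each $\lambda$, and write $L_\lambda$ for the resulting flat line bundle on $Y$, taking $L_1=\OO_Y$.
Translations act trivially on $\hE$, so we can say that $L_\lambda$ restricts to $\lambda$ on every fibre.

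\begin{definition}\label{def:twisted}
We say that $\pi$ is \define{sufficiently twisted} if
\begin{enumerate}
  \item[(a)] every line bundle on $Y$ has degree zero on $E$; and
  \item[(b)] there is no Hodge class $\xi$ of degree $4$ on $Y$ such that $\pi_*\xi$ is the class of a non-zero effective divisor on $B$.
\end{enumerate}
\end{definition}

To construct examples, start with any torus $B=V/\Gamma$ of dimension at least two and any elliptic curve $E=\CC/\Gamma_E$.
For an antilinear form $\ell\colon V\to\CC$, put
\[
  Y_\ell=(V\oplus\CC)\big/\big\{(v,\ell(v)+\delta)\mid v\in\Gamma,\ \delta\in\Gamma_E\big\}.
\]
This is a torus that contains $E$, with quotient $B$, and $Y_0=B\times E$.
We regard $\ell$ as an element of $\HH^{0,1}(B)$.

\begin{lemma}\label{lem:existence}
For $\ell$ outside a countable union of proper affine subspaces of $\HH^{0,1}(B)$, the map $Y_\ell\to B$ is sufficiently twisted.
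\end{lemma}

\begin{proof}
Non-zero effective divisors on $B$ have non-zero classes, so it is enough to arrange that $\pi_*$ kills all Hodge classes of degrees $2$ and $4$.

Let $(v,z)$ be the coordinates on $V\oplus\CC$, and put $w=z-\ell(v)$.
Then $(v,w)$ identifies $Y_\ell$ with $B\times E$ as a real torus over $B$.
Fix $k\in\{0,1\}$ and a class $\xi\in\HH^{2k+2}(B\times E,\QQ)$ with $\pi_*\xi\neq0$, and write
\[
  \xi=\alpha\wedge\dd w\wedge\dd\bar w+\beta\wedge\dd\bar w+\beta'\wedge\dd w+\zeta
\]
with $\alpha,\beta,\beta',\zeta\in\HH^*(B,\CC)$.
These coefficients do not depend on $\ell$, and $\alpha$ is a non-zero multiple of $\pi_*\xi$.

Now substitute $\dd w=\dd z-\ell$ and $\dd\bar w=\dd\bar z-\bar\ell$.
The coefficient of $\dd z\wedge\dd\bar z$ is $\alpha$, and that of $\dd\bar z$ is $\beta-\alpha\wedge\ell$.
If $\xi$ has type $(k+1,k+1)$ on $Y_\ell$, then the former has type $(k,k)$ and the latter has type $(k+1,k)$.
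Therefore
\begin{equation}\label{eq:hodge}
  \alpha\wedge\ell=\beta^{k,k+1}.
\end{equation}
Since $\alpha$ is a non-zero class of type $(k,k)$ and $k<\dim B$, the linear map $\ell\mapsto\alpha\wedge\ell$ is not zero.
So the solutions of \eqref{eq:hodge} lie in a proper affine subspace.
There are only countably many $\xi$.
\end{proof}

If $B$ is an abelian variety, then the lemma gives sufficiently twisted tori that are arbitrarily small deformations of the abelian variety $B\times E$.

\begin{example}\label{ex:explicit}
The torus
\[
  Y=\CC^3\big/\big\{(a,\ b,\ c+\sqrt2\,\bar a+\sqrt3\,\bar b)\mid a,b,c\in\ZZ[i]\big\}
\]
is sufficiently twisted over $B=(\CC/\ZZ[i])^2$.
Here the Hodge decomposition of $B\times E$ is defined over $\QQ(i)$, and \eqref{eq:hodge} becomes
\[
  \sqrt2\,\alpha\wedge\dd\bar v_1+\sqrt3\,\alpha\wedge\dd\bar v_2=\beta^{k,k+1}.
\]
The numbers $1,\sqrt2,\sqrt3$ are linearly independent over $\QQ(i)$, so both $\alpha\wedge\dd\bar v_j$ vanish, and hence $\alpha=0$.
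\end{example}

\section{Vector bundles}\label{sec:bundles}

In this section, $\pi\colon Y\to B$ is sufficiently twisted.

\begin{center}
\emph{We will show that a vector bundle on $Y$ is the same thing as a finite collection,\\ indexed by points of $\hE$, of vector bundles on $B$ with nilpotent endomorphisms.}
\end{center}

\subsection{Restriction to the fibres}

We allow isolated singularities in the next lemma, since we will need them for Kummer manifolds.

\begin{lemma}\label{lem:fibres}
Let $F$ be a coherent sheaf on $Y$ that is flat over $B$ and locally free outside a finite set.
Then there is a finite subset $\Sigma\subset\hE$ such that
\[
  \HH^*(E_b,F_b\otimes\lambda^{-1})=0\qquad\text{for all $b\in B$ and all $\lambda\notin\Sigma$.}
\]
Moreover, $F$ is locally free, and every $F_b$ is semistable of degree zero.
\end{lemma}

\begin{proof}
We bound the set of bad $\lambda$ on a general fibre, and then show that no fibre behaves differently from a general one.

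\medskip

Let $r$ be the rank of $F$, and let $\Sigma$ be the set of $\lambda$ for which $\pi_*(F\otimes L_\lambda^{-1})$ has positive rank.
Suppose that $\Sigma$ contains $r+1$ distinct elements $\lambda_0,\ldots,\lambda_r$.
Let $G\subset F$ be the image of the evaluation map
\[
  \bigoplus_{j=0}^r L_{\lambda_j}\otimes\pi^*\pi_*(F\otimes L_{\lambda_j}^{-1})\longrightarrow F.
\]
Choose $b$ general enough that $F$ is locally free along $E_b$, that $F/G$ is flat over $B$ along $E_b$, and that the direct images above commute with base change at $b$.
Then $G$ is locally free along $E_b$, and $G_b$ is the image of
\[
  \bigoplus_{j=0}^r\lambda_j\otimes\HH^0(E_b,F_b\otimes\lambda_j^{-1})\longrightarrow F_b.
\]
Condition (a), applied to $\det G$, says that $G_b$ has degree zero.
As a quotient of a semistable bundle of degree zero, it is thus semistable.
Each $\lambda_j$ maps non-trivially to $G_b$, and so is one of its Jordan--H\"older factors.
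But $G_b$ has rank at most $r$.
This contradiction shows that $\Sigma$ has at most $r$ elements.

\medskip

Now take $\lambda\notin\Sigma$, and put $F'=F\otimes L_\lambda^{-1}$.
Because $F'$ is flat over $B$, the complex $R\pi_*F'$ is locally represented by a map $u\colon K^0\to K^1$ of vector bundles that computes the cohomology of the $F'_b$.
Condition (a), applied to $\det F'$, shows that $F'_b$ has Euler characteristic zero, so $K^0$ and $K^1$ have the same rank.
Since $\lambda\notin\Sigma$, the map $u$ is generically injective, and hence injective.

So $\pi_*F'=0$, and the local equations $\det u=0$ define an effective divisor $\Theta$ on $B$, namely the Fitting divisor of $R^1\pi_*F'$.
Its support is the set of $b$ for which $\HH^*(E_b,F'_b)\neq0$, and its class is $c_1(R^1\pi_*F')$.
By \eqref{eq:grr},
\[
  [\Theta]=\pi_*\big(-\ch_2(F')\big).
\]
Since $\ch_2(F')$ is a Hodge class, condition (b) forces $\Theta=0$.
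This proves the vanishing.

\medskip

Finally, a non-zero torsion subsheaf of $F_b$, or a subbundle of positive degree, would give a non-zero section of $F_b\otimes\lambda^{-1}$ for every $\lambda$.
So each $F_b$ is a semistable bundle of degree zero.
A flat sheaf that is locally free on all the fibres is locally free.
\end{proof}

\subsection{Equivalences}

\begin{definition}
For an open subset $U\subset B$, let $\Nil(U)$ be the category of pairs $(G,N)$, where $G$ is a vector bundle on $U$ and $N$ is a nilpotent endomorphism of $G$.
A sequence of pairs is \define{exact} if it is exact as a sequence of sheaves.
\end{definition}

Fix a homomorphism $h\colon\Lambda\to\ZZ$ that is non-zero on $\Lambda_E$.
Given $(G,N)\in\Nil(U)$, pull $G$ back to the preimage of $U$ in $W$.
Twist the natural action of $\Lambda$ on this pullback by $\delta\mapsto\exp(h(\delta)N)$.
The quotient is a vector bundle $T(G,N)$ on $\pi^{-1}(U)$, and we define
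\[
  T_\lambda(G,N)=L_\lambda\otimes T(G,N).
\]
In particular, $T_\lambda(G,0)=L_\lambda\otimes\pi^*G$.

\begin{theorem}\label{thm:equivalence}
The functor
\[
  \bigoplus_{\lambda\in\hE}T_\lambda\colon\ \bigoplus_{\lambda\in\hE}\Nil(B)\longrightarrow\Vect(Y)
\]
is an equivalence of exact categories.
Here an object of the source has only finitely many non-zero components.
\end{theorem}

\begin{proof}
After pullback to $W$, the functor $T_\lambda$ is just pullback along the faithfully flat map $W\to B$.
So our functor preserves and reflects exactness.
To see that it is an equivalence, we identify it locally on $B$ with a Fourier--Mukai transform.

\medskip

Let $U\subset B$ be an open set over which $W\to B$ has a section, so that $\pi^{-1}(U)\cong U\times E$.
Let $\mathcal P$ be the Poincar\'e bundle on $E\times\hE$.
The transform with kernel $\mathcal P$ is an equivalence
\[
  \Phi\colon D^b_{\mathrm{coh}}(U\times\hE)\longrightarrow D^b_{\mathrm{coh}}(U\times E),
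\]
and its inverse has kernel $\mathcal P^{-1}[1]$.
When $U$ is a point, this is \cite[Theorem~2.2]{Muk81}.
The proof there identifies the convolution of the two kernels with the structure sheaf of the diagonal, and this identity is preserved by taking the product with $U$.

For $t\in\CC$, tensor $\lambda$ with the flat bundle on $E$ whose character is $\exp(th)$.
The restriction of $h$ to $\Lambda_E$ is real and non-zero, so it does not extend to a $\CC$-linear form on $W_E$.
Its class in $\HH^1(E,\OO_E)$ is therefore non-zero, which means that $t$ is a local coordinate on $\hE$ at $\lambda$.
Near $t=0$, this family of flat bundles is isomorphic to $\mathcal P$.

Letting $t$ act by $N$, we can view $(G,N)\in\Nil(U)$ as a coherent sheaf on $U\times\hE$ supported on $U\times\{\lambda\}$.
By the previous paragraph, $\Phi$ sends this sheaf to $T_\lambda(G,N)$, naturally in $(G,N)$.
Morphisms between two such sheaves with the same $\lambda$ are exactly the morphisms in $\Nil(U)$, and there are no non-zero morphisms between sheaves with different $\lambda$.
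So $\bigoplus T_\lambda$ is fully faithful over $U$.
Morphisms form sheaves on $B$, and thus it is fully faithful over every open subset of $B$.

\medskip

Now let $F$ be a vector bundle on $Y$, and let $\Sigma$ be given by Lemma~\ref{lem:fibres}.
The derived fibre of $\Phi^{-1}(F)$ at $(b,\lambda)$ is $R\Gamma(E_b,F_b\otimes\lambda^{-1})[1]$.
So $\Phi^{-1}(F)$ is locally a complex of two vector bundles, in degrees $-1$ and $0$, that is exact outside $U\times\Sigma$.
It is therefore a sheaf $M$, supported on $U\times\Sigma$, of projective dimension at most one.

Write $M=\bigoplus_{\lambda\in\Sigma}M_\lambda$ according to the support.
Each non-zero stalk of $M_\lambda$ has depth $\dim U$, so the direct image $G_\lambda$ of $M_\lambda$ under the finite map from its support to $U$ is locally free.
The coordinate $t$ acts on $G_\lambda$ by a nilpotent endomorphism $N_\lambda$, and
\[
  F|_{\pi^{-1}(U)}\cong\bigoplus_{\lambda\in\Sigma}T_\lambda(G_\lambda,N_\lambda).
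\]
By full faithfulness, the pairs obtained over the different $U$ glue to objects of $\Nil(B)$, and the local isomorphisms glue as well.
\end{proof}

\begin{corollary}\label{cor:computation}
Assume that $B$ has the resolution property.
Then, for every $i\geqslant0$, the functors $G\mapsto L_\lambda\otimes\pi^*G$ induce an isomorphism
\[
  \bigoplus_{\lambda\in\hE}K_i(\Vect(B))\xrightarrow{\ \sim\ }K_i(\Vect(Y)).
\]
\end{corollary}

\begin{proof}
K-theory commutes with finite products and filtered unions of exact categories.
By Theorem~\ref{thm:equivalence}, it is thus enough to show that $G\mapsto(G,0)$ induces isomorphisms $K_i(\Vect(B))\to K_i(\Nil(B))$.

Let $\Nil'(B)$ be the abelian category of coherent sheaves on $B$ with a nilpotent endomorphism.
If $(G,N)\in\Nil'(B)$ satisfies $N^m=0$, and $G$ is a quotient of a vector bundle $V$, then $(G,N)$ is a quotient of $(V\otimes\CC[t]/(t^m),t)$.
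Since $B$ is smooth, repeating this gives a finite resolution by objects of $\Nil(B)$.
By the resolution theorem, $\Nil(B)\subset\Nil'(B)$ and $\Vect(B)\subset\Coh(B)$ induce isomorphisms on K-groups.
So does $\Coh(B)\subset\Nil'(B)$, by d\'evissage \cite[\S5]{Qui73} applied to the filtration by the images of the powers of $N$.
\end{proof}

We write $p_\lambda\colon K_i(\Vect(Y))\to K_i(\Vect(B))$ for the projection onto the summand indexed by $\lambda$.

\section{Relations}\label{sec:relations}

We continue to assume that $\pi$ is sufficiently twisted, and we now assume also that $B$ has the resolution property.

\subsection{Tori}

Let $\kappa\in K_0(\Vect(B))$ be the class of a locally free resolution of the skyscraper sheaf at $0\in B$, so that $\chi(\kappa)=1$.
The group $\hE$ has the cardinality of the continuum, and its torsion is countable.
We can therefore fix a subset $A\subset\hE$, of the same cardinality, that freely generates a free abelian subgroup.

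\begin{definition}
For $\lambda\in A$, we define
\[
  \xi_\lambda=\pi^*\kappa\cdot\big([L_{\lambda^2}]-2[L_\lambda]+[\OO_Y]\big)\in K_0(\Vect(Y)).
\]
\end{definition}

\begin{theorem}\label{thm:tori}
For every $i\geqslant0$, the map
\[
  \bigoplus_{\lambda\in A}K_i(\CC)\longrightarrow K_i(\Vect(Y)),\qquad(a_\lambda)\longmapsto\sum_\lambda\xi_\lambda\cdot a_\lambda
\]
is injective, and its image lies in the kernel of $\gamma_i$.
Moreover, $\gamma_0$ is not surjective.
\end{theorem}

\begin{proof}
Let $j\colon E\to Y$ be the inclusion.
Since $\pi$ is flat, $\gamma_0(\pi^*\kappa)=[j_*\OO_E]$, and so
\[
  \gamma_0(\xi_\lambda)=j_*\big([\lambda^2]-2[\lambda]+[\OO_E]\big).
\]
A class in $K_0(\Coh(E))$ is determined by its rank and its determinant, so this is zero.
It follows that $\gamma_i(\xi_\lambda\cdot a)=\gamma_0(\xi_\lambda)\cdot a=0$ for all $a\in K_i(\CC)$.

On the other hand, the components of $\xi_\lambda\cdot a$ in Corollary~\ref{cor:computation} are $\kappa\cdot a$ at $\lambda^2$, then $-2\kappa\cdot a$ at $\lambda$, and $\kappa\cdot a$ at $1$.
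If $\mu\in A$, then $\mu^2$ is one of these three points only when $\mu=\lambda$.
Using \eqref{eq:chi}, we find that
\begin{equation}\label{eq:detect}
  \chi\, p_{\mu^2}\Big(\sum_\lambda\xi_\lambda\cdot a_\lambda\Big)=a_\mu,
\end{equation}
which proves injectivity.

Lastly, the $L_\lambda$ are flat, so Corollary~\ref{cor:computation} shows that the Chern character of any vector bundle on $Y$ is pulled back from $B$.
Hence $\ch_n$ vanishes on the image of $\gamma_0$.
It does not vanish on the class of a point.
\end{proof}

When the base contains no curves, we get a precise criterion.

\begin{corollary}
Let $Y'$ be any torus of dimension three, and let $E\subset Y'$ be an elliptic curve such that $Y'/E$ contains no curves.
If $E$ is a direct factor of $Y'$ up to isogeny, then all the $\gamma_i$ are isomorphisms.
Otherwise none of them is injective.
\end{corollary}

\begin{proof}
In the first case there is a line bundle of positive degree on $E$, so $Y'\to Y'/E$ is projective.
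Every coherent sheaf on $Y'$ is then a quotient of a pullback from $Y'/E$, twisted by a line bundle.
Thus $Y'$ inherits the resolution property from the surface $Y'/E$.

In the second case, condition (b) of Definition~\ref{def:twisted} is vacuous.
If $L$ were a line bundle of non-zero degree on $E$, then $y\mapsto(t_y^*L\otimes L^{-1})|_E$ would be a homomorphism $Y'\to\hE$ restricting to an isogeny on $E$.
The identity component of its kernel would be a complement to $E$ up to isogeny.
So condition (a) holds too, and Theorem~\ref{thm:tori} applies.
\end{proof}

\begin{remark}\label{rem:voisin}
The failure of the resolution property does not by itself produce a kernel.
On a very general torus $T$ of dimension at least three, the argument of \cite[Appendix]{Voi02} shows that every vector bundle is an iterated extension of flat line bundles (see also \cite{Ver08}).
These line bundles therefore generate $K_0(\Vect(T))$.
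Since $T$ contains no divisors, they remain pairwise non-isomorphic in the category of coherent sheaves modulo torsion, where they are simple.
This category has finite length, so their classes are independent, and $\gamma_0$ is injective.
\end{remark}

\subsection{Kummer manifolds}

For the rest of the paper we take $\dim Y=3$; the torus of Example~\ref{ex:explicit} will do.

Let $\iota$ be the involution $-1$ of $Y$, let $S$ be its finite set of fixed points, and let $\rho\colon\widetilde Y\to Y$ be the blow-up of $S$.
The lift of $\iota$ fixes exactly the exceptional divisor.
So the quotient $X=\widetilde Y/\iota$ is a manifold, and the projection $q\colon\widetilde Y\to X$ is finite and flat.

The manifold $X$ is K\"ahler, being a finite flat image of a K\"ahler manifold \cite{Var89}.
It is also the quotient of a simply connected blow-up of $W$ by the group $\Lambda\rtimes\{\pm1\}$.
This group is generated by elements with fixed points, so $X$ is simply connected \cite{Arm68}.

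\begin{lemma}\label{lem:retraction}
The rule $\Psi(V)=(\rho_*V)^{\vee\vee}$ defines an exact functor $\Vect(\widetilde Y)\to\Vect(Y)$.
\end{lemma}

\begin{proof}
The sheaf $F=\Psi(V)$ is reflexive, and locally free outside $S$.
As $Y$ has dimension three, $F$ has local free resolutions $0\to P^1\to P^0\to F\to0$.
The sheaf $\operatorname{Tor}_1^{\OO_B}(F,\CC_b)$ is the kernel of $P^1_b\to P^0_b$.
It is a subsheaf of a vector bundle on a curve, and it is supported on $S$, so it is zero.
Thus $F$ is flat over $B$, and Lemma~\ref{lem:fibres} shows that it is a vector bundle.

Now $\Psi$ sends a short exact sequence to a complex of vector bundles that is exact outside $S$.
On each $E_b$, this is a complex of semistable bundles of degree zero, so its cohomology sheaves are vector bundles.
They are supported on $S$, and hence vanish.
A bounded complex of vector bundles that is exact on every $E_b$ is exact.
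\end{proof}

\begin{theorem}\label{thm:kummer}
For every $i\geqslant0$, the classes $\eta_\lambda=q_*\rho^*\xi_\lambda\in K_0(\Vect(X))$ define an injection of $\bigoplus_{\lambda\in A}K_i(\CC)$ into the kernel of $\gamma_i$ on $X$.
\end{theorem}

\begin{proof}
Derived pullback along $\rho$ and direct image along $q$ are both defined on $K_0(\Coh)$, compatibly with $\gamma_0$.
So $\gamma_0(\eta_\lambda)=0$, and thus $\gamma_i(\eta_\lambda\cdot a)=0$ for all $a$.

For $V\in\Vect(Y)$, the bundles $\Psi(q^*q_*\rho^*V)$ and $V\oplus\iota^*V$ are naturally isomorphic on $Y\setminus S$, and hence on $Y$ by Hartogs' theorem.
Therefore
\[
  \Psi q^*(\eta_\lambda\cdot a)=\xi_\lambda\cdot a+\iota^*\xi_\lambda\cdot a.
\]
The involution $\iota$ sends $L_\nu$ to $L_\nu^{-1}$, which differs from $L_{\nu^{-1}}$ by a pullback from $B$.
So $\iota^*\xi_\lambda\cdot a$ has components only at $\lambda^{-2}$, $\lambda^{-1}$, and $1$.
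None of these equals $\mu^2$ for any $\mu\in A$.
By \eqref{eq:detect}, the map $\chi\,p_{\mu^2}\Psi q^*$ sends $\sum_\lambda\eta_\lambda\cdot a_\lambda$ to $a_\mu$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\geqslant3$.
There is a complex torus of dimension $n$, and a simply connected compact K\"ahler manifold of dimension $n$, such that, for every $i\geqslant0$, the kernel of
\[
  \gamma_i\colon K_i(\Vect)\longrightarrow K_i(\Coh)
\]
contains a direct sum of continuum many copies of $K_i(\CC)$.
On a compact complex manifold of dimension at most two, every $\gamma_i$ is an isomorphism.
\end{corollary}

\begin{proof}
For the torus, apply Lemma~\ref{lem:existence} and Theorem~\ref{thm:tori} with $B$ an abelian variety of dimension $n-1$.

For the simply connected manifold, take $X\times\mathbb P^{n-3}$, with $X$ as in Theorem~\ref{thm:kummer}.
Pullback from $X$ commutes with $\gamma_i$, and on $K_i(\Vect)$ it is split by restriction to a slice $X\times\{\mathrm{pt}\}$.

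The last statement holds because compact curves and surfaces have the resolution property.
\end{proof}

\subsection{Blow-ups}

Blowing up the points of $S$ did not kill the $\xi_\lambda$.
Blowing up the fibre $E$ does, because it creates a projective divisor along which vector bundles can be modified.

Let $\beta\colon B'\to B$ be the blow-up of $0$, with exceptional curve $C$.
Then $\sigma\colon Z=Y\times_BB'\to Y$ is the blow-up of $E$, and its exceptional divisor is $D=C\times E$.

\begin{lemma}\label{lem:gysin}
There is a homomorphism $e\colon K_0(\Vect(D))\to K_0(\Vect(Z))$ such that
\[
  e([V|_D])=\big(1-[\OO_Z(-D)]\big)[V]
\]
for every vector bundle $V$ on $Z$.
\end{lemma}

\begin{proof}
We first check that every vector bundle $Q$ on $D$ is a quotient of a vector bundle on $Z$.
Note that the kernel of any such quotient map is locally free, since $Q$ has projective dimension at most one on $Z$.

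Let $M$ be the pullback to $D$ of a line bundle of degree two on $E$.
It is generated by two sections, and the kernel $R$ of the resulting map $\OO_Z^2\to M$ surjects onto $\ker(\OO_D^2\to M)\cong M^{-1}$.
So $R\otimes\OO_Z(D)$ surjects onto $H^{-1}$, where $H=M\otimes\OO_D(-D)$ is ample on $D$.
Taking tensor powers, we see that every $H^{-m}$ with $m\geqslant1$ is a quotient of a vector bundle on $Z$.
But $Q$ is a quotient of a direct sum of copies of some $H^{-m}$.

Choose an exact sequence $0\to P\to V\to Q\to0$ with $V$ a vector bundle on $Z$, and set $e(Q)=[V]-[P]$.
Given another choice $(V',P')$, the fibre product $V\times_QV'$ is an extension of $V$ by $P'$, and also of $V'$ by $P$.
So $e(Q)$ is well defined.
Given an exact sequence $0\to Q'\to Q\to Q''\to0$, the bundle $\ker(V\to Q'')$ surjects onto $Q'$ with kernel $P$, and so $e$ is additive.
The stated formula comes from the quotient map $V\to V|_D$.
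\end{proof}

\begin{corollary}\label{cor:blowup}
The pullback $\sigma^*\colon K_0(\Vect(Y))\to K_0(\Vect(Z))$ kills every $\xi_\lambda$.
In particular, there is no homomorphism $\sigma_*$ in the other direction that satisfies both $\sigma_*(1)=1$ and the projection formula.
\end{corollary}

\begin{proof}
The derived pullback to $B'$ of the skyscraper sheaf at $0$ has cohomology sheaves $\OO_C$ and $\OO_C(C)$, in degrees $0$ and $-1$.
The surface $B'$ has the resolution property, so
\[
  \beta^*\kappa=\big(1-[\OO_{B'}(C)]\big)\big(1-[\OO_{B'}(-C)]\big)\in K_0(\Vect(B')).
\]
Pulling this back to $Z$ and using Lemma~\ref{lem:gysin} gives
\[
  \sigma^*\xi_\lambda=\big(1-[\OO_Z(D)]\big)\cdot e\Big(\mathrm{pr}_E^*\big([\lambda^2]-2[\lambda]+[\OO_E]\big)\Big)=0.
\]
A homomorphism $\sigma_*$ as in the statement would give $\xi_\lambda=\sigma_*\sigma^*\xi_\lambda=0$, contradicting Theorem~\ref{thm:tori}.
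\end{proof}

\end{document}
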